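\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Exact tests for log-linear and relational models without Markov bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact tests for log-linear models condition on the sufficient statistics, and no efficient way of sampling from the resulting distribution is known for general models. This paper removes the nuisance parameters differently. The cells are observed for slightly unequal lengths of time, chosen so that the distribution of the counts depends on the generalized odds ratios alone. For every relational model, with or without an overall effect, and for every test statistic, this gives a test of exactly the nominal size, whose null distribution is sampled in expected polynomial time. The number of observations set aside is linear in the largest leverage, up to logarithmic factors. For well-spread distributions it is nearly linear in the number of parameters, so the table may be sparse. If this number is small compared to the sample size, the tests attain the asymptotic power envelope.
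\end{abstract}

\section*{Introduction}

The aim of this paper is to make exact inference computationally feasible for all multiplicative models on a finite table. The setting is that of the relational models of \citet{KRD}, which include the hierarchical log-linear, quasi and topological models. These authors showed that such a model fixes a set of generalized odds ratios, and that the odds ratios are variation independent of the subset sums. The subset sums are nuisance parameters when the model is tested. In a large sparse table they affect the distribution of the usual statistics, and the chi-squared approximation is unreliable.

The classical remedy is to condition on the observed subset sums \citep{Agresti}. For complete two-way tables this is computationally easy, and even the uniform distribution with given margins can now be sampled exactly in expected polynomial time \citep{OpenAI}. For general models, \citet{DS} proposed Markov chains built from Markov bases. Already for three-way tables, however, Markov bases are arbitrarily complicated \citep{DO}, and deciding whether a table with given two-way margins exists is NP-complete \citep{IJ}. Methods that avoid computing a full basis \citep{Dobra,HAT,Mano} do not provide a general polynomial-time exact sampler. The tests of \citet{BC} are valid without mixing, but their power depends on how far the chain moves. Other general methods are conservative \citep{BB,WRB} or approximate \citep{BJ}.

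In a full exponential family with a fixed sample size, a test whose size is constant over the model has to be a conditional test. The construction below escapes this restriction by letting the sample size be slightly random. It starts from an old observation: the waiting times of a Poisson process form a scale family. \citet{Cox} and \citet{Birnbaum} used this to compare two rates, and \citet{Huber} attached exponential clocks to Bernoulli trials to estimate one probability; see \citet{Mendo} for related work on a single odds ratio. These procedures wait for a prescribed number of events in each cell involved, which is impossible when most cells are empty. Here the cells are pooled through a convex estimating equation. Its invariance is of the same kind as that of regression rank scores \citep{GJ}, and the use of a pilot sample is in the spirit of \citet{Stein}.

Section \ref{sec1} fixes the notation. In Section \ref{sec2}, a table of counts is constructed whose distribution depends on the generalized odds ratios only. This finite-sample counterpart of variation independence gives exact tests and confidence regions with no assumption on the cell probabilities. Independent draws from the null distribution take expected polynomial time.

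The main theorem, in Section \ref{sec3}, bounds the cost. Let $N$ be the number of cells and $\ell$ the largest leverage. After $O(\ell\,\delta^{-2}\log^5(N/\eta))$ preliminary observations, all cells are observed for the same time up to factors $e^{\pm\delta}$, except with probability $\eta$. For procedures of this form, only the logarithmic factor can be improved. With a fixed sample, the test never exceeds its nominal level, and under the same conditions falls short of it by at most $2\eta$.

Power is studied in Section \ref{sec4}. Section \ref{sec5} removes the dependence on the leverage, at the price of leaving out cells of small total probability. Section \ref{sec6} gives two applications. The tests are randomized, as they use the order of the observations and auxiliary clocks, and the numerical constants have not been optimized.

\section{Relational Models and Arrival Times}\label{sec1}

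Let $\I$ be a set of $N\ge2$ cells. Let $\A$ be a $J\times N$ matrix of full row rank, whose rows are the indicators of subsets that cover $\I$. Its columns are denoted by $a_i$. Let $\D$ be a matrix whose rows form a basis of the kernel of $\A$. A positive vector $\lambda$ of intensities or probabilities satisfies the \emph{relational model} if $\log\lambda=\A'\beta$ for some $\beta\in\mathbb R^J$. Equivalently, the vector of generalized log odds ratios
\[
\zeta(\lambda)=\D\log\lambda
\]
is zero. The row space of $\A$ need not contain the constants. Only Theorems \ref{thTime} and \ref{thTrim} use the fact that the entries of $\A$ are $0$ or $1$.

The data are independent Poisson processes with rates $\lambda_i>0$, and $\tau_{i1}<\tau_{i2}<\cdots$ are the arrival times in cell $i$. This covers both usual sampling schemes. Given a Poisson table, assign to each observation a uniform time in the period of exposure. Given a sequence of independent observations from a probability vector $p$, separate them by independent standard exponential gaps. The arrivals in the cells then form independent Poisson processes with rates $\lambda=p$. If only the multinomial counts were recorded, the observations are first put in a random order. The processes are treated as unending, and finite samples are dealt with in Corollary \ref{corFixed}.

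\begin{definition}
Let $\M=\sum_i\lambda_ia_ia_i'$. The \emph{largest leverage} of $\lambda$ is $\ell=\max_i a_i'\M^{-1}a_i$.
\end{definition}

Under the model, $\ell/n$ is the largest asymptotic variance of a fitted log intensity after exposure $n$. Since $\sum_i\lambda_ia_i'\M^{-1}a_i=J$, a probability vector has $\ell\ge J$.

\begin{example}\label{exCrab}
The bait experiment in \citet{KRD} leads to the model $\lambda_{00}=\lambda_{01}\lambda_{10}$, which has no overall effect. Let $\tau_{00},\tau_{01},\tau_{10}$ be the first arrival times. Under the model, $\tau_{00}/(\tau_{01}\tau_{10})$ is distributed as $E_1/(E_2E_3)$ for independent standard exponential variables $E_j$, whatever the values of $\lambda_{01}$ and $\lambda_{10}$. \qed
\end{example}

This pivot needs an arrival in every cell. The one constructed next does not.

\section{The Aligned Table and Exact Tests}\label{sec2}

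Fix time scales $m,n>0$ and a \emph{target} $t$ in the open cone $\mathcal C=\{\A x:\ x>0\}$. Put $\kappa(z)=\min\{\max\{z,0\},1\}$ and
\begin{equation}\label{eqF}
F(h)=\sum_{i\in\I}\sum_{k\ge1}\kappa(a_i'h-u_{ik})\,a_i,\qquad u_{ik}=\log(\tau_{ik}/m),\quad h\in\mathbb R^J.
\end{equation}
Thus $F(h)$ is a vector of weighted subset sums, in which cell $i$ is observed until time $m\exp(a_i'h)$.

The equation $F(h)=t$ is always solvable. Indeed, $F$ is the gradient of the convex function
\[
G(h)=\sum_ig_i(a_i'h),\qquad g_i(z)=\sum_k\int_{-\infty}^z\kappa(y-u_{ik})\,dy.
\]
Write $t=\A x$ with $x>0$. The function $g_i$ vanishes near $-\infty$ and its derivative is unbounded, so $g_i(z)-x_iz\to\infty$ as $|z|\to\infty$. Hence $G(h)-t'h$ is coercive, and the solutions form a non-empty compact convex set.

This set is found in finite time. Let $F^{(s)}$ be defined as in (\ref{eqF}) from the arrivals up to time $s$. It agrees with $F$ on the open set $O_s=\{h:\ m\exp(a_i'h)<s\mbox{ for all }i\}$. Both solution sets are closed and convex. If one of them is non-empty and lies in $O_s$, it is open and closed in the other, and so the two are equal. Let $\sigma$ be the first of the times $s=2m,4m,\dots$ at which the solution set of $F^{(s)}(h)=t$ is non-empty and lies in $O_s$. Then $\sigma$ is a finite stopping time.

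\begin{definition}\label{defZ}
Let $\hat h$ be the lexicographically smallest solution of $F(h)=t$. The \emph{window} of cell $i$ is $W_i=n\exp(a_i'\hat h)$. The \emph{aligned table} $Z$ consists of the numbers $Z_i$ of arrivals in cell $i$ during $(\sigma,\sigma+W_i]$.
\end{definition}

\begin{theorem}\label{thPivot}
Given the data up to time $\sigma$, the counts $Z_i$ are independent Poisson variables with means $\lambda_iW_i$. For fixed $m,n,t$, the joint distribution of these means, and hence the distribution of $Z$, depends on $\lambda$ only through $\zeta(\lambda)$.
\end{theorem}

\begin{proof}
The first statement is the strong Markov property. If $\zeta(\lambda)=\zeta(\lambda^0)$, then $\lambda_i=\lambda_i^0\exp(a_i'\beta)$ for some $\beta$. Processes with these rates may be coupled by $\tau_{ik}=\tau_{ik}^0\exp(-a_i'\beta)$. Then $F(h)=F^0(h+\beta)$. The lexicographic order is translation invariant, so $\hat h=\hat h^0-\beta$, and $\lambda_iW_i=\lambda_i^0W_i^0$ for all $i$.
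\end{proof}

The target will be chosen from a \emph{pilot}, that is, an initial stretch of the processes after which the clock is restarted. Let $T$ be any test statistic, possibly depending on the pilot, and let $\alpha(B+1)$ be an integer. The \emph{aligned test} proceeds as follows.
\begin{enumerate}[(i)]
\item Compute $t$ from the pilot, and $Z$ from the subsequent data.
\item With the same $t$, compute $B$ reference tables from independent simulated processes whose rates all equal $1$.
\item Reject if $T(Z)$ is among the $\alpha(B+1)$ largest of the $B+1$ values of $T$, breaking ties at random.
\end{enumerate}

\begin{corollary}\label{corExact}
For every $\lambda$ satisfying the relational model, the aligned test rejects with probability exactly $\alpha$.
\end{corollary}

\begin{proof}
Given the pilot, the $B+1$ tables are independent and, by Theorem \ref{thPivot}, identically distributed.
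\end{proof}

To test $\zeta(\lambda)=\zeta_0$, simulate from any rates $\lambda^0$ with $\zeta(\lambda^0)=\zeta_0$. Inverting these tests gives confidence regions for the generalized odds ratios with coverage exactly $1-\alpha$.

In the next theorem, arithmetic operations and comparisons of real numbers, logarithms, exponentials and exponential random variates count as single steps. Two known results are used. Linear programs \citep{Tardos} and strictly convex quadratic programs \citep{GS} can be solved in a number of steps that is polynomial in the size of the integer constraint matrix and quadratic form, and independent of the right-hand side and of the linear cost.

\begin{theorem}\label{thTime}
A reference table can be drawn exactly in an expected number of steps that is polynomial in $N$, $\max_jt_j$ and $n/m$.
\end{theorem}

\begin{proof}
Let $k_0=\lfloor\max_jt_j\rfloor+1$. Every cell belongs to some subset. So at a solution of $F(h)=t$ the weights in each cell add up to less than $k_0$, and $a_i'h<u_{ik_0}+1$. Arrivals after time $e\tau_{ik_0}$ therefore have weight zero. The same bound on $h$ holds when these arrivals are deleted, so deleting them does not change the solutions. The number of arrivals left in a cell has moments that are polynomial in $k_0$.

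For these arrivals, consider the strictly convex program
\[
\mbox{minimize }\sum_{i,k}\bigl(x_{ik}^2/2+u_{ik}x_{ik}\bigr)\quad\mbox{subject to}\quad\sum_{i,k}x_{ik}a_i=t,\quad 0\le x_{ik}\le1.
\]
A feasible $x$ is optimal if and only if $x_{ik}=\kappa(a_i'h-u_{ik})$ for some $h$. Once the optimal $x$ is known, these conditions describe the solutions of $F(h)=t$ as a polytope with constraint coefficients $0,\pm1$. Thus $\hat h$ is obtained from one quadratic and $J$ linear programs. Finally, $W_i\le e\tau_{ik_0}n/m$, so drawing $Z_i$ takes at most $1+ek_0n/m$ exponential variates on average.
\end{proof}

\section{The Cost of Alignment}\label{sec3}

Exactness holds for every target. For a poor target, however, the windows are very unequal and most of the data are wasted. One could take for $t$ the value $F(0)$ computed from the pilot. The direct error bound for this choice is $\max_i|a_i'\hat h|\lesssim(\ell J/m)^{1/2}$, which calls for at least $J^2$ observations. This often exceeds the number of cells. The following recursion removes the factor $J$.

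Put $r=1/20$ and $Q_x=\{h:\ |a_i'h|\le x\mbox{ for all }i\}$. Divide the pilot into \emph{blocks} $0,1,\dots,K$ of length $2m$, and measure time from the start of each block. Let $F_k$ and $G_k$ be the functions $F$ and $G$ formed from block $k$. Let $\bS_k[x,y]$ be the sum of $a_ia_i'$ over the arrivals of block $k$ with $x\le\tau/m\le y$. Set
\[
\bH=\bS_0[e^{-1},1],\qquad t_0=F_0(0).
\]
For any $t\in\mathbb R^J$, let $h_k(t)$ be the lexicographically smallest minimizer of $G_k(h)-t'h$ over $Q_r$. Define
\begin{equation}\label{eqRec}
\Psi_k(t)=F_k(h_k(t))-\bH h_k(t),\qquad t_k=\Psi_k(t_{k-1}).
\end{equation}
The target is $t_K$ if $t_K\in\mathcal C$, and $\sum_ia_i$ otherwise. Its components are bounded by the number of pilot observations or by $N$, so Theorem \ref{thTime} applies with polynomial cost.

\begin{theorem}\label{thCost}
There is an absolute constant $C$ with the following property. Let $\lambda$ be any positive vector, in the model or not, and let $0<\eta\le1/2$ and $0<\delta<1/20$. Suppose that
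\[
K=\lceil\log_2(N/\eta)\rceil,\qquad m\ge C\ell K^4/\delta^2.
\]
Then, with probability at least $1-\eta$, the pilot and the determination of $\hat h$ are completed at time $2(K+2)m$, and
\[
ne^{-\delta}\le W_i\le ne^{\delta}\qquad\mbox{for all }i\in\I.
\]
\end{theorem}

The recursion forgets its starting point, so $t_K$ and the next iterate $t_{K+1}$ have almost the same distribution. Their linear functionals are concentrated, and hence close to each other, although the center of concentration is unknown. This controls $\hat h$, which turns out to equal $\bH^{-1}(t_K-t_{K+1})$. Two lemmas make the argument precise.

In both lemmas $\bH$ is a fixed positive definite matrix. Write $\|h\|^2=h'\bH h$ and $\|t\|_*^2=t'\bH^{-1}t$. Call a block \emph{regular} if
\[
\bS[e^{r-1},e^{-r}]\succeq\tfrac23\bH,\qquad \bS[e^{-r-1},e^{r}]\preceq\tfrac43\bH,\qquad \bS[0,2]\preceq4\bH.
\]
The \emph{distance} between two blocks is $d=\sup_{h\in Q_r}\|F(h)-\tilde F(h)\|_*$.

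\begin{lemma}\label{lemContr}
For a regular block, $G$ is strictly convex on $Q_r$. For two regular blocks at distance $d$, and any $t,\tilde t$,
\[
\|h(t)-\tilde h(\tilde t)\|\le\tfrac32\bigl(\|t-\tilde t\|_*+d\bigr),\qquad
\|\Psi(t)-\tilde\Psi(\tilde t)\|_*\le\tfrac12\|t-\tilde t\|_*+\tfrac32d.
\]
\end{lemma}

\begin{proof}
For $h,\tilde h\in Q_r$ one has $F(h)-F(\tilde h)=\bS(h-\tilde h)$, where $\bS=\sum w_{ik}a_ia_i'$ and the $w_{ik}\in[0,1]$ are difference quotients of $\kappa$. One may take $w_{ik}=1$ if $u_{ik}\in[r-1,-r]$, and $w_{ik}=0$ if $u_{ik}\notin[-r-1,r]$. Hence $\frac23\bH\preceq\bS\preceq\frac43\bH$, which gives strict convexity.

Now let $h=h(t)$ and $\tilde h=\tilde h(\tilde t)$. Adding the first-order conditions for the two minima gives
\[
(F(h)-\tilde F(\tilde h))'(h-\tilde h)\le(t-\tilde t)'(h-\tilde h).
\]
The left side is at least $\frac23\|h-\tilde h\|^2-d\|h-\tilde h\|$, and the first inequality follows. For the second, note that
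\[
\Psi(t)-\tilde\Psi(\tilde t)=(\bS-\bH)(h-\tilde h)+F(\tilde h)-\tilde F(\tilde h)
\]
has norm at most $\frac13\|h-\tilde h\|+d$.
\end{proof}

\begin{lemma}\label{lemShift}
Let $U$ be a real function of $q$ blocks. Suppose that $|U-\tilde U|\le L\max_kd_k$ for any two sequences of $q$ regular blocks, where $d_k$ is the distance between their $k$-th members. Take $q$ independent blocks with rates $\lambda$, and let $V$ be the value of $U$ on these blocks in the order $2,\dots,q,1$. Then
\[
P\bigl(\mbox{all blocks are regular and }|U-V|>x\bigr)\le4\exp\Bigl(-\frac{x^2}{800L^2q^3}\Bigr).
\]
\end{lemma}

\begin{proof}
Generate all blocks from one Poisson process on $\I\times[0,q)$ with intensity $2m\lambda_i\,ds$. A point $(i,s)$ with $k-1\le s<k$ becomes an arrival in cell $i$ and block $k$, at time $4m|s-k+\frac12|$. This produces the correct distribution. Condition on the number of points and on their cells $i_1,\dots,i_\nu$. The coordinates $s_1,\dots,s_\nu$ are then independent and uniform. For $h\in Q_r$,
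\[
F_k(h)=\sum_{l=1}^{\nu}\kappa\bigl(a_{i_l}'h-\log(4|s_l-k+\tfrac12|)\bigr)\,a_{i_l},
\]
since points outside block $k$ receive weight zero. Each weight is a Lipschitz function of $s_l$, with constant $4e^{1+r}<12$.

Let $\Omega$ be the set of vectors $s$ for which all blocks are regular. If $\Omega$ is not empty, then $\sum_la_{i_l}a_{i_l}'\preceq4q\bH$. Hence $\|\sum_ly_la_{i_l}\|_*\le2\sqrt q\,|y|$ for all $y\in\mathbb R^\nu$, where $|y|$ is the Euclidean norm. So $U$ is $24L\sqrt q$-Lipschitz on $\Omega$. Extend it to a function $\bar U$ on $\mathbb R^\nu$ with the same constant.

Write $s_l=q\Phi(g_l)$, where $\Phi$ is the standard normal distribution function and the $g_l$ are independent standard normal variables. As a function of $g$, $\bar U$ is $10Lq^{3/2}$-Lipschitz. A $c$-Lipschitz function of $g$ deviates from its mean by more than $y$ with probability at most $2\exp(-y^2/2c^2)$ \citep{Ledoux}. Apply this with $y=x/2$. The shift $s_l\mapsto s_l-1 \pmod q$ preserves both $\Omega$ and the distribution of $s$, and it turns $U$ into $V$. So the same bound, around the same mean, applies to $V$.
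\end{proof}

\begin{proof}[Proof of Theorem \ref{thCost}]
Regard the first $2m$ units of time after the pilot as block $K+1$, and define $t_{K+1}$ by (\ref{eqRec}). On $Q_r$, the function $F$ of Definition \ref{defZ} equals $F_{K+1}$.

\emph{Regularity.} If $Y_i$ are independent Poisson variables with means $b\lambda_i$, then
\[
0.95\,b\M\preceq\sum_iY_ia_ia_i'\preceq1.05\,b\M
\]
with probability at least $1-2J\exp(-b/(1200\ell))$. This is the matrix Chernoff inequality \citep[Theorem 1.1]{Tropp}, applied to binomial approximations of the $Y_i$. The interval defining $\bH$ has length $0.632\ldots$, and those defining regularity have lengths $0.564\ldots$, $0.701\ldots$ and $2$. So, for large $C$, with probability at least $1-\eta/3$, blocks $1,\dots,K+1$ are regular and
\begin{equation}\label{eqH}
\bH\succeq0.6\,m\M,\qquad\mbox{whence}\quad\|a_i\|_*^2\le2\ell/m\ \mbox{ for all }i.
\end{equation}
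The rest of the proof takes place on this event.

\emph{Forgetting the start.} The vectors $t_0$ and $F_1(0)$ are independent, have the same mean, and have covariance matrices at most $m\M$. By Markov's inequality and (\ref{eqH}), $\|t_0-F_1(0)\|_*^2\le10J/\eta$ outside an event of probability $\eta/3$. The vector $F_1(0)$ is a fixed point of $\Psi_1$. So Lemma \ref{lemContr} gives $\|t_1-t_0\|_*\le\frac32(10J/\eta)^{1/2}\le5\cdot2^K$. Put
\[
t^\circ=\Psi_{K+1}\circ\dots\circ\Psi_2(t_0).
\]
The same $K$ contractions carry $t_1$ to $t_{K+1}$, and therefore $\|t_{K+1}-t^\circ\|_*\le5$.

\emph{Concentration.} Condition on block $0$, and consider $U=a_i'\bH^{-1}t_K$ as a function of blocks $1,\dots,K+1$. Iterating Lemma \ref{lemContr} shows that Lemma \ref{lemShift} applies with $q=K+1$ and $L=3\|a_i\|_*$. The shifted value is $V=a_i'\bH^{-1}t^\circ$. For large $C$, a union bound over the cells gives
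\[
\max_i|a_i'\bH^{-1}(t_K-t^\circ)|\le\delta/2
\]
outside an event of probability $\eta/3$. Also $5\|a_i\|_*\le\delta/2$ by (\ref{eqH}). Hence
\[
v=\bH^{-1}(t_K-t_{K+1})\in Q_\delta.
\]

\emph{Conclusion.} Let $h=h_{K+1}(t_K)$. By (\ref{eqRec}), $\bH(v-h)=t_K-F(h)$. As $v\in Q_r$, the first-order condition for $h$ gives $(t_K-F(h))'(v-h)\le0$. Thus $\|v-h\|^2\le0$, so $h=v$ and $F(v)=t_K$. In this equation, the arrivals with $u_{ik}\in[r-1,-r]$ have positive weights, and their columns span $\mathbb R^J$. Hence $t_K\in\mathcal C$, and $t_K$ is the target. Since $G$ is strictly convex near $v$, the solution is unique. So $\hat h=v$, and $\sigma=2m$ because $e^\delta<2$.
\end{proof}

Each step of (\ref{eqRec}) is a convex quadratic program, and it need not be solved exactly. Errors of norm at most $1$ in the $h_k$ move $t_K$ and $v$ by bounded amounts, by the contraction property, and only change $C$. The pilot can therefore also be processed in polynomial time.

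\begin{corollary}\label{corFixed}
Suppose that only $n_*$ multinomial observations are available, and that the model is accepted whenever the aligned test would need more. The size of this test is at most $\alpha$ at every distribution in the model. If the assumptions of Theorem \ref{thCost} hold and
\[
2(K+2)m+ne^\delta\le n_*-\sqrt{2n_*\log(1/\eta)},
\]
then its rejection probability is within $2\eta$ of that of the aligned test.
\end{corollary}

\begin{proof}
Extend the sample to an infinite sequence. The truncated test rejects only if the aligned test does. The last observation arrives at a time with a gamma distribution, which is below $n_*-x$ with probability at most $\exp(-x^2/2n_*)$. Now apply Theorem \ref{thCost}.
\end{proof}

In particular, if $\ell\log^5(N/\eta)=o(n_*)$, one can take $\delta\to0$ and $n/n_*\to1$. Only a vanishing fraction of the sample is then left out of the aligned table. The factor $\ell/\delta^2$ cannot be avoided by any other rule for choosing windows.

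\begin{theorem}\label{thLower}
Consider a pilot of length $n_0$, followed by any choice of windows such that, given the pilot, the distribution of $(\lambda_iW_i)_{i\in\I}$ depends only on $\zeta(\lambda)$. Fix intensities $\lambda$ and $\delta\le1/3$. Suppose that all windows lie in $[ne^{-\delta},ne^\delta]$ with probability at least $3/4$, under every $\tilde\lambda$ with $\zeta(\tilde\lambda)=\zeta(\lambda)$ and $\max_i|\log(\tilde\lambda_i/\lambda_i)|\le3\delta$. Then $n_0\ge\ell/(18\delta^2)$.
\end{theorem}

\begin{proof}
Let cell $j$ attain the largest leverage. Put $z_i=3\delta\,a_i'\M^{-1}a_j/\ell$ and $\tilde\lambda_i=\lambda_ie^{z_i}$. Then $|z_i|\le3\delta=z_j$. The product of the rate and the window of cell $j$ is at most $n\lambda_je^\delta$ with probability at least $3/4$ under $\lambda$, and with probability at most $1/4$ under $\tilde\lambda$. Its conditional distribution given the pilot is the same in both cases. So the two distributions of the pilot are at total variation distance at least $1/2$. By Pinsker's inequality,
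\[
\frac12\le n_0\sum_i\lambda_i(e^{z_i}-1-z_i)\le n_0\sum_i\lambda_iz_i^2=\frac{9\delta^2n_0}{\ell}.\qedhere
\]
\end{proof}

\section{Power of the Aligned Tests}\label{sec4}

Write $P_\mu$ for the distribution of a table of independent Poisson counts with means $\mu$. Any valid test, however conservative, can be turned into an exact one.

\begin{theorem}\label{thDom}
Let $E$ be a set of tables with $P_{n\lambda^0}(E)\le\alpha'<\alpha$ for all intensities $\lambda^0$ in the model. Under the assumptions of Theorem \ref{thCost}, the aligned test whose statistic is the indicator of $E$ has power at $\lambda$ at least
\[
\inf_{h\in Q_\delta}P_{n\lambda\exp(\A'h)}(E)-\eta-\exp\{-2B(\alpha-\alpha')^2\}.
\]
\end{theorem}

\begin{proof}
By Theorems \ref{thPivot} and \ref{thCost}, the first two terms bound $P(Z\in E)$ from below. Given the pilot, each reference table is a mixture of Poisson tables from the model, and lies in $E$ with probability at most $\alpha'$. By Hoeffding's inequality, the last term bounds the probability that at least $\alpha(B+1)$ of them do. Otherwise, $Z\in E$ implies rejection.
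\end{proof}

Multiplication by $\exp(\A'h)$ preserves the model for intensities. For $h\in Q_\delta$, it changes the $L_1$ distance from that model by a factor of at most $e^\delta$. Guarantees of power in terms of this distance therefore pass to the aligned test, at the cost stated in Theorem \ref{thCost}.

The next theorem is sharp. It concerns the test of one further effect, with values $c_i$ in the cells, for instance the indicator of one further subset. The table, the model, its member $\lambda$ and the vector $c$ may all vary with $n$. Let $\tilde c$ be the residual from the $\lambda$-weighted least squares regression of $c_i$ on $a_i$, and scale $c$ so that $\sum_i\lambda_i\tilde c_i^2=1$. Let $\hat c$ be the residual, evaluated in all cells, when the regression is fitted to the arrivals that define $\bH$. The statistic is $T(Z)=\sum_i\hat c_iZ_i$. The test requires no knowledge of $\lambda$, since the scale of $c$ does not affect it.

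\begin{theorem}\label{thEff}
Let $K=\lceil\log_2(nN)\rceil$, and suppose that
\[
\max_i|\tilde c_i|=o(\sqrt n),\qquad Km=o(n),\qquad n\ell K^4=o(m^2).
\]
Such an $m$ exists whenever $\ell\log^6(nN)=o(n)$. Fix $\psi>0$. As $n\to\infty$ and then $B\to\infty$, the power of the aligned test at the intensities $\lambda_i\exp(\psi\tilde c_i/\sqrt n)$ tends to $\Phi(\psi-\Phi^{-1}(1-\alpha))$. No test of level $\alpha$ based on exposure $n+o(n)$ has a larger limiting power.
\end{theorem}

\begin{proof}
For the existence of $m$, take $m=(\ell K^6/n)^{1/4}n/K$. Apply Theorem \ref{thCost} with $\eta=1/n$ and $\delta^2=C\ell K^4/m$. Then $n\delta^2=o(m)$, and in particular $\delta\to0$.

The Kullback--Leibler divergence between $\lambda$ and the alternative, over the first $2(K+2)m$ units of time, is $O(Km/n)=o(1)$. So the pilot and $\hat h$ may be taken to be generated under $\lambda$. By Theorem \ref{thPivot}, the same holds for the reference tables, whose solutions are denoted by $\hat h^1,\dots,\hat h^B$. With probability tending to one, each of these $B+1$ solutions lies in $Q_\delta$ and is the constrained minimizer for a regular block.

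Write $\hat c=\tilde c-\A'b$. Here $b=\bH^{-1}\xi$, and $\xi$ is the sum of $\tilde c_ia_i$ over the arrivals defining $\bH$. As $\xi$ has mean zero, $E(\xi'\M^{-1}\xi)\le m\ell$. By (\ref{eqH}), $b'\M b=O_P(\ell/m)=O_P(\delta^2)$. Consequently
\begin{equation}\label{eqc}
\sum_i\lambda_i\hat c_i\tilde c_i=1,\qquad\sum_i\lambda_i\hat c_i^2=1+o_P(1),\qquad\max_i|\hat c_i|=o_P(\sqrt n).
\end{equation}

Let $f(h)=\sum_i\lambda_i\hat c_i\exp(a_i'h)$. Its gradient is
\[
-\M b+\sum_i\lambda_i\hat c_i\{\exp(a_i'h)-1\}a_i.
\]
On $Q_\delta$, the $\M^{-1}$-norm of the gradient is at most $(b'\M b)^{1/2}+2\delta(\sum_i\lambda_i\hat c_i^2)^{1/2}=O_P(\delta)$. So $f$ is Lipschitz on $Q_\delta$ for the norm $\|\cdot\|$, with constant $O_P(\delta/\sqrt m)$. Extend it from $Q_\delta$ to $Q_r$ with the same constant. Condition on the pilot, and apply Lemma \ref{lemShift} with $q=2$ to the blocks that produce $\hat h$ and $\hat h^j$. For $U$ take the value of the extension at the constrained minimizer of the first block; Lemma \ref{lemContr} verifies the hypothesis. This gives
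\begin{equation}\label{eqf}
f(\hat h^j)-f(\hat h)=O_P(\delta/\sqrt m)=o_P(n^{-1/2}).
\end{equation}

Given the pilot and all the solutions, the $B+1$ values of $T$ are independent linear combinations of Poisson variables. By (\ref{eqc}), they are asymptotically normal with variances $n(1+o_P(1))$. Their means are $nf(\hat h^j)$ for the reference tables, and $nf(\hat h)+\psi\sqrt n+o_P(\sqrt n)$ for $Z$. By (\ref{eqf}), the values of $(T-nf(\hat h))/\sqrt n$ converge jointly to independent normal variables with unit variance, one with mean $\psi$ and $B$ with mean zero. The limiting power follows.

Finally, the log likelihood ratio of the alternative against $\lambda$, at exposure $n+o(n)$, is asymptotically normal with variance $\psi^2$ and mean $\pm\psi^2/2$ under the two hypotheses. The Neyman--Pearson lemma gives the last statement.
\end{proof}

The benchmark in Theorem \ref{thEff} is the Poisson experiment. For probabilities under a model without an overall effect the tests remain exact, but efficiency relative to the multinomial experiment is not claimed.

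\section{Tables with Rare Cells}\label{sec5}

A few rare cells can make $\ell$ arbitrarily large. They can be found from a preliminary sample and left out. The restriction of a relational model to a subtable $R$ is contained in the relational model for intensities with columns $a_i$, $i\in R$, from which dependent rows are dropped. So the aligned test on $R$ is still exact, although it examines only the odds ratios among the cells of $R$. Let $\ell_R$ denote the largest leverage of this subtable.

The following rule adapts the outlier removal of \citet{DV}. Let $y$ be the counts in a sample of size $\nu$, let $0<\gamma<1$, and put
\[
\bS_R=\sum_{i\in R}y_ia_ia_i',\qquad L=8J\log(e\nu)/\gamma.
\]
Start with $R=\I$. As long as some $i\in R$ violates $a_ia_i'\preceq(L/\nu)\bS_R$, delete it from $R$.

\begin{theorem}\label{thTrim}
Let $p$ be any positive probability vector, and suppose that $\nu\ge6L\{J^2\log(\nu+1)+\log(1/\eta)\}$. With probability at least $1-\eta$, the final set satisfies $p(R)\ge1-\gamma$ and $\ell_R\le2L$.
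\end{theorem}

\begin{proof}
First, at most $\gamma\nu/4$ observations are deleted. To see this, remove them one at a time, and let $\bS$ be the sum of $a_ia_i'$ over those that remain. Express their columns in a basis of the lattice $\mathbb Z^J\cap\mathrm{range}(\bS)$, and let $\Delta$ be the determinant of the corresponding sum, with $\Delta=1$ for $\bS=0$. Then $\Delta$ is a positive integer. It is at most the product of the non-zero eigenvalues of $\bS$. Initially, if the rank is $\rho$, this product is at most $(\nu J/\rho)^\rho\le(e\nu)^J$.

A removal that preserves the rank multiplies $\Delta$ by $1-a_i'\bS^+a_i<1-L/\nu$, where $\bS^+$ is the pseudoinverse. A removal that lowers the rank divides $\Delta$ by the square of a non-zero integer, as one sees by extending a basis of the smaller lattice. There are at most $J$ removals of the second kind. So the total is at most $J+(\nu/L)J\log(e\nu)\le\gamma\nu/4$.

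Since $\bS_R$ only decreases, the final set equals $\{i:\ a_ia_i'\preceq(L/\nu)\bS_R\}$. It is determined by a matrix with entries in $\{0,\dots,\nu\}$, and so it belongs to a fixed family of at most $(\nu+1)^{J^2}$ sets. It suffices to show that any fixed $R$ violating the conclusion is returned with probability at most $\exp(-\nu/(6L))$.

If $p(R)<1-\gamma$, the Chernoff bound shows that at most $\gamma\nu/4$ observations fall outside $R$ with probability at most $e^{-\gamma\nu/4}$, which is small enough. If $\ell_R>2L$, let $j$ attain the largest leverage, and put $v=(\sum_{i\in R}p_ia_ia_i')^+a_j/\ell_R$. Then
\[
v'a_j=1,\qquad|v'a_i|\le1\ \mbox{ for }i\in R,\qquad\sum_{i\in R}p_i(v'a_i)^2<\frac1{2L}.
\]
If $R$ is returned, then $v'\bS_Rv\ge\nu/L$. But $v'\bS_Rv$ is a sum of independent variables in $[0,1]$ with total mean below $\nu/(2L)$. The Chernoff bound gives probability at most $\exp(-\nu/(6L))$.
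\end{proof}

Theorems \ref{thCost} and \ref{thTrim} together apply to every relational model and every positive distribution. Up to logarithmic factors, $J^3/\gamma+J/(\gamma\delta^2)$ preliminary observations give an exact test on cells of total probability at least $1-\gamma$, with all windows within $e^{\pm\delta}$ of $n$.

\section{Applications}\label{sec6}

The first example is the standard hard case for Markov bases.

\begin{example}
Consider a hierarchical log-linear model on a complete table. Permutations of the categories preserve the model and act transitively on the cells. So, under the uniform distribution, every cell has leverage $J$. If $p_i\ge1/(C_0N)$ for all $i$, it follows that $\ell\le C_0J$.

For the model of no three-way interaction in an $I\times I\times I$ table, $J=3I^2-3I+1$. Fix $C_0$, and take $\eta$ to be any fixed negative power of $I$. If $n_*/(I^2\log^5I)\to\infty$, Corollary \ref{corFixed} gives a test of size between $\alpha-2\eta$ and $\alpha$ for such $p$, based on all but a vanishing fraction of the sample. Any statistic may be used, including Pearson's and the deviance. The null distribution is sampled in expected polynomial time, and the average cell count $n_*/I^3$ may tend to zero. \qed
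\end{example}

The second example shows that the gain over conditioning can also be statistical.

\begin{example}
Take cells $x_1,\dots,x_k$, $y_1,\dots,y_{k-1}$, $z_1,\dots,z_{k-1}$, and the model for intensities generated by the subsets
\[
\{x_j,y_j\},\qquad\{x_j,z_j\},\qquad\{y_j,z_j,x_{j+1}\},\qquad j=1,\dots,k-1.
\]
It has one degree of freedom. The kernel is spanned by the vector $c$ with entries $2^{j-1}$ at $x_j$ and $-2^{j-1}$ at $y_j$ and $z_j$. A table with fewer than $2^{k-1}$ observations is therefore determined by its subset sums. On such tables the conditional test can only reject at random, regardless of computing power.

At $\lambda=(1,\dots,1)$ one has $\ell\le1$, and the normalized residual $\tilde c$ is proportional to $c$, with $|\tilde c_i|\le1$. Theorem \ref{thEff} applies with $n=\log^7k$. With about $3k\log^7k$ observations, the aligned test has size exactly $\alpha$ and attains the asymptotic power envelope. \qed
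\end{example}

\end{document}
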